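\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{combelow}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\convrc}{\conv_{\mathrm{rc}}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tW}{\widetilde W}

\title{\textsc{\textbf{Semialgebraic rank-one convex hulls:\\ five $2\times2$ matrices, but not six}}}
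\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit six integer $2\times2$ matrices whose rank-one convex hull is not semialgebraic. This disproves a conjecture of Sturmfels in $\R^{n\times m}$ for all $n,m\ge2$. In the other direction, we prove the conjecture for finite subsets of any hypersurface of $\R^{2\times2}$ defined by an affine combination of minors. This covers all finite sets of symmetric $2\times 2$ matrices and all sets of five $2\times2$ matrices.
\end{abstract}

\section{Introduction}

The rank-one convex hull of a set of matrices records the average gradients that can be produced by repeated layering. It is the geometric input of convex integration \cite{MS03,Kir03}. Even for finite sets it is hard to compute, because its definition involves an infinite-dimensional cone of functions.

\begin{definition}
A function on $\R^{n\times m}$ is \emph{rank-one convex} if it is convex on each line whose direction has rank one. For a compact set $K$, the \emph{rank-one convex hull} $\convrc K$ consists of the matrices $X$ such that $f(X)\le\max_Kf$ for all such functions $f$.
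\end{definition}

Meroni and Rai\cb{t}\u{a} \cite{MR} record the following conjecture, which they attribute to Sturmfels.

\begin{conjecture}\label{conj}
If $K\subset\R^{n\times m}$ is finite, then $\convrc K$ is semialgebraic.
\end{conjecture}

It is known for diagonal matrices \cite{MP98}, for the ``$2+1$'' subspace of $\R^{3\times2}$ \cite{AG}, and for triangular $2\times2$ matrices, which is the main theorem of \cite{MR}. Hulls with respect to finitely many directions in the plane are also semialgebraic \cite{FM09}. More recently, Basu, Khorasgani, Maji and Nguyen \cite{BKMN} proved semialgebraicity of the smaller lamination hull for a family of cones that includes the triangular one. In all these cases the cone of directions is a finite union of linear spaces. For the irreducible cone $\{\det=0\}$, the known results concern four points \cite{Sz05,MR} and special configurations, such as the five symmetric matrices of \cite{Pom10}.

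We determine how far the conjecture extends in $\R^{2\times2}$. Call a function \emph{polyaffine} if it is the sum of an affine function and a multiple of the determinant.

\begin{theorem}\label{thm:yes}
Let $p$ be a nonconstant polyaffine function on $\R^{2\times2}$, and let $K\subset\{p=0\}$ consist of $N$ points. Then $\convrc K$ is semialgebraic. Its boundary relative to $\{p=0\}$ lies in the union of $O(N^4)$ sets $\{p=p'=0\}$, with $p'$ polyaffine and not a multiple of $p$.

In particular, Conjecture \ref{conj} holds for every finite set of symmetric $2\times2$ matrices, and for every set of at most five $2\times2$ matrices.
\end{theorem}

Triangular matrices are the case $p(X)=X_{21}$. The last assertion follows because polyaffine functions form a space of dimension six. With one more point the conjecture fails.

\begin{theorem}\label{thm:no}
For every sufficiently large integer $k$, the rank-one convex hull of
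\[
\begin{pmatrix}4&-2\\0&-k\end{pmatrix},\
\begin{pmatrix}1&1\\0&k\end{pmatrix},\
\begin{pmatrix}-1&0\\-2&0\end{pmatrix},\
\begin{pmatrix}0&0\\-1&2k\end{pmatrix},\
\begin{pmatrix}-4&0\\1&k\end{pmatrix},\
\begin{pmatrix}-2&0\\0&-3k\end{pmatrix}
\]
is not semialgebraic. The same holds for almost every sextuple in a nonempty open subset of $(\R^{2\times2})^6$. Consequently, Conjecture \ref{conj} is false whenever $n,m\ge2$.
\end{theorem}

For $n=1$ or $m=1$ the hull is a polytope, so the conjecture is now decided in all dimensions. In $\R^{2\times2}$, the number six is optimal.

A failure was anticipated in \cite{MR} for more general cones of directions, on the basis of a tiling obstruction. Our mechanism is different. The six matrices form a $T_6$ configuration, and one turn around it contracts two transversal directions at different rates. Along the configuration, the hull therefore has an irrational order of contact with a quadric.

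\paragraph{Structure of the paper.}
Section \ref{sec:background} collects the standard tools. Theorem \ref{thm:yes} is proved in Section \ref{sec:yes} and Theorem \ref{thm:no} in Section \ref{sec:no}; these two sections are independent. Section \ref{sec:open} lists some questions that remain open.

\section{Background}\label{sec:background}

We use the following standard facts; see \cite{Kir03} and \cite[Section 2]{MR}. Rank-one convex functions are continuous. The hull $H=\convrc K$ is compact, contains every rank-one segment with endpoints in $H$, and is the zero set of a nonnegative rank-one convex function $\psi$. If $K_j\to K$ in the Hausdorff metric, then all limits of points of $\convrc K_j$ lie in $H$.

Suppose that $K_i-P_i$ has rank one and $P_{i+1}\in(P_i,K_i)$ for all $i\in\mathbb Z/N\mathbb Z$. Then the $K_i$ form a \emph{$T_N$ configuration}, and their hull contains the \emph{legs} $[P_i,K_i]$. The model is Tartar's square \cite{Tar93}, formed by the diagonal matrices $(3,1)$, $(1,-3)$, $(-3,-1)$, $(-1,3)$, whose hull contains $[-1,1]^2$.

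Our basic tool is a form of Kirchheim's localization theorem \cite[Theorem 4.7]{Kir03}.

\begin{lemma}\label{lem:max}
Let $U$ be bounded and open, and let $f$ be rank-one convex in a neighborhood of $\overline U$. If $f\le0$ on $(K\cap U)\cup(H\cap\partial U)$, then $f\le0$ on $H\cap U$.
\end{lemma}
\begin{proof}
Given $\delta>0$, we have $f-\delta<k\psi$ on $\partial U$ for large $k$. The function equal to $\max(f-\delta,k\psi)$ in $U$ and to $k\psi$ elsewhere is rank-one convex and vanishes on $K$. Hence it is nonpositive on $H$.
\end{proof}

As is usual in polyconvexity, we lift $X\in\R^{2\times2}$ to $\hat X=(1,X,\det X)\in\R^6$. There is a symmetric bilinear form of signature $(3,3)$ with $\ip{\hat X}{\hat Y}=\det(X-Y)$. The lifts are exactly its null vectors with first coordinate $e=1$. Rank-one segments lift to segments, and polyaffine functions become linear forms. In particular, convex functions of $\hat X$ are rank-one convex.

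We also need three facts from real algebraic geometry.
\begin{enumerate}
\item[(R1)] The compact sets obtained from the members of a semialgebraic family by taking the closure of a bounded union of connected components belong to a single semialgebraic family. This follows from Hardt's triviality theorem \cite[Section 9.3]{BCR}.
\item[(R2)] A Hausdorff limit of compact sets from a single semialgebraic family is semialgebraic; see \cite{LS04}.
\item[(R3)] A positive semialgebraic function on $(0,u_0)$ is asymptotic to $cu^\theta$ as $u\to0$, with $c>0$ and $\theta$ rational. This is Puiseux's theorem.
\end{enumerate}

\section{Symmetric matrices and other hypersurfaces}\label{sec:yes}

Let $\V\subset\R^6$ be the hyperplane defined by $p$, and put $\A=\V\cap\{e=1\}$. We identify $\{p=0\}$ with the quadric $\Q$ of null vectors in $\A$. Linear forms and orthogonal complements are taken in $\V$. Up to a change of sign, the bilinear form on $\V$ is of one of two kinds:
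\begin{itemize}
\item \emph{nondegenerate}, of signature $(2,3)$;
\item \emph{degenerate}, of signature $(2,2)$ with a radical $\R V$.
\end{itemize}
In the second case we take $V\in\Q$ if $e(V)\ne0$. All other points of $\Q$ are smooth.

The sections $\Q\cap A^\perp$, $A\in K$, play the role of the planar grid of \cite{MP98,MR}. We show that, away from them, the boundary of the hull consists of doubly ruled pieces whose sides extend to $K$. We then count these pieces.

\subsection{Segments in the boundary}

Call a pair of compact sets $K\subset H\subset\Q$ \emph{admissible} if
\begin{enumerate}
\item[(L)] $[X,Y]\subset H$ whenever $X,Y\in H$ are orthogonal;
\item[(M)] $H\cap U\subset\conv(H\cap\partial U)$ for every bounded open $U\subset\A$ disjoint from $K$.
\end{enumerate}
By Lemma \ref{lem:max}, the pair $K\subset\convrc K$ is admissible. By (L), the set $H\cap X^\perp$ is star-shaped about $X$ for each $X\in H$. From (M) we obtain:
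\begin{enumerate}
\item[(C)] for each $Y\in H$ and each linear form $f$, some continuum in $H\cap\{f\ge f(Y)\}$ joins $Y$ to $K$.
\end{enumerate}
Indeed, otherwise $Y$ lies in a relatively clopen subset of the compact set $H\cap\{f\ge f(Y)\}$ that misses $K$. A small neighborhood $U$ of this subset has $f<f(Y)$ on $H\cap\partial U$, contrary to (M).

The next lemma turns a first-order inequality into a local one. Finding rank-one connections through sign changes of the determinant on connected sets is a familiar device; compare \cite{Sz05}.

\begin{lemma}\label{lem:support}
Let $K\subset H$ be admissible, $X\in H$ and $d=\ip X\cdot$. Let $h$ be a linear form with $h(X)=0$ and $h\le0$ on $H\cap X^\perp$. Assume that $K$ is finite, or that $h<0$ on $K\cap X^\perp$. Then there is $\tau\in\R$ such that $h-\tau d\le0$ on $H$ near $X$.
\end{lemma}
\begin{proof}
Put $g_\tau=h-\tau d$. Let $I^\pm$ be the set of $\tau$ for which $X$ is a limit of points of $H\cap\{g_\tau>0,\ \pm d>0\}$. Any $\tau\notin I^+\cup I^-$ has the required property.

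By (C), a point of $H\cap\{g_\tau>0\}$ is joined within this set to some $A\in K$, by a continuum on which $d$ does not vanish. The assumption on $K$ gives $|d(A)|\ge c>0$, with $c$ uniform for $\tau$ in a bounded set. It also gives a uniform $c$ whenever $\tau d(A)\ge0$, since then $h(A)>0$. Thus $I^+$ is bounded above and $I^-$ is bounded below.

Suppose that $\tau\in I^+\cap\overline{I^-}$, and fix $c$ for a neighborhood of $\tau$. Choose $Y\in H\cap\{g_\tau>0,\ d>0\}$ so close to $X$ that $|\ip{Y-X}{E}|<c$ for all $E\in K$. Join it to $A\in K$ by a continuum $C$ as above. Choose $\tau'\in I^-$ so close to $\tau$ that $g_{\tau'}>0$ on $C$. In the same way, choose $Y'$, $C'$, $A'$ in $H\cap\{g_{\tau'}>0,\ d<0\}$. Then
\[
\ip A{Y'}>0>\ip Y{A'},
\]
so the connected set $C\times C'$ contains an orthogonal pair. The segment joining this pair lies in $H\cap\{g_{\tau'}>0\}$ and crosses $X^\perp$, which is impossible.

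Likewise $I^-\cap\overline{I^+}=\emptyset$. Since $\R$ is connected, $I^+\cup I^-\ne\R$.
\end{proof}

From now on $K$ is finite and $H=\convrc K$.

\begin{lemma}\label{lem:segment}
Let $X\in H\setminus K$ be a smooth point. Let $h$ be a linear form with $h(X)=0$ and $h\le0$ on $H\cap X^\perp$, which does not vanish identically on $X^\perp$. Then $X$ is an interior point of a segment contained in $H\cap X^\perp\cap\ker h$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:support} gives $g=h-\tau d$ and a small closed ball $B$ about $X$, disjoint from $K$, such that $g\le0$ on $H\cap B$. Put $S=H\cap B\cap\ker g$. The pair $S\cap\partial B\subset S$ is admissible: apply (M) to $U\cap\operatorname{int}B$ and use $g\le0$. It suffices to find a segment in $S$ with $X$ in its interior.

The surface $\Q\cap\ker g$ is smooth at $X$. If it contains its tangent plane, then $S$ is convex for small $B$, and (M) shows that $X$ is not an extreme point of $S$.

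Otherwise the surface meets its tangent plane in at most two lines through $X$. Suppose that the claim fails. Then $S\cap X^\perp$ lies in at most two rays from $X$, which are not opposite. Among the forms vanishing at $X$, those that are negative on $(S\cap X^\perp)\setminus\{X\}$ thus contain a nonempty open set. Choose three of them which, together with $d$, form a basis of the forms vanishing at $X$.

Lemma \ref{lem:support}, applied to $S$, corrects them by multiples of $d$ to forms $g_1,g_2,g_3$ that are nonpositive on $S$ near $X$. By (M), every small sphere about $X$ contains a point of $S$ where all three vanish. But their common zero set in $\A$ is a line transversal to $\Q$ at $X$, a contradiction.
\end{proof}

\subsection{Rectangles}

Let $X_0,X_1,Y_1,Y_0\in\Q$ be such that cyclically consecutive points are orthogonal and
\begin{equation}\label{eq:diag}
\ip{X_0}{Y_1}\ip{X_1}{Y_0}<0.
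\end{equation}
We call $R=\Q\cap\conv\{X_0,X_1,Y_1,Y_0\}$ a \emph{rectangle}. Its span has signature $(2,2)$, and can be identified with $\R^2\otimes\R^2$ so that the null vectors are the tensors $u\otimes v$. Up to positive multiples, $R$ consists of the tensors with $u$ and $v$ in two planar sectors. So $R$ is doubly ruled by segments, and it lies in $H$ if its corners do.

Fix a segment $[X_0,X_1]\subset H$ and a form $g$ vanishing on it. We say that $Y_0\in H\cap X_0^\perp$ has \emph{type} $\pm$ if $\pm\ip{Y_0}{X_1}<0$, and that $Y_1\in H\cap X_1^\perp$ has type $\pm$ if $\pm\ip{X_0}{Y_1}>0$. The \emph{slope} of such a point is
\[
\sigma(Y_i)=g(Y_i)/|\ip{Y_i}{X_{1-i}}|.
\]
Type and slope do not change when $Y_i$ moves towards $X_i$.

\begin{lemma}\label{lem:ribbon}
Let $Y_0$ and $Y_1$ have the same type. Then $H$ contains a rectangle with corners $X_0$, $X_1$ and $Y_i'\in(X_i,Y_i)$. If $0<t<1$, $M=(1-t)X_0+tX_1$ and $g\le0$ on $H\cap M^\perp$, then
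\[
(1-t)\sigma(Y_0)+t\sigma(Y_1)\le0.
\]
\end{lemma}
\begin{proof}
The points $Y_0'=(1-s)X_0+sY_0$ and $Y_1'=sX_1+(1-s)Y_1$ are orthogonal for some $s\in(0,1)$, because their product has opposite signs at $s=0$ and $s=1$. This gives the rectangle. The vector
\[
(1-t)Y_0'/|\ip{Y_0'}{X_1}|+tY_1'/|\ip{X_0}{Y_1'}|
\]
is orthogonal to $M$ and is a positive multiple of a point of $H$. Now apply $g$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $R\subset H$ be a rectangle spanning $\ker g$. If $g\le0$ on $H\cap X^\perp$ for one interior point $X$ of $R$, then the same holds for every point of $R$ other than the corners.
\end{lemma}
\begin{proof}
Let $M\ne X$ be a point of $R$ on a ruling through $X$, and let $Y\in H\cap M^\perp$. If $Y\in X^\perp$, then $g(Y)\le0$. Otherwise choose an interior point $M'$ of $R$ with $X\in(M,M')$. With respect to $[M,M']$, the point $Y$ has a type, and the other ruling through $M'$ contains points of both types with slope zero. Lemma \ref{lem:ribbon} gives $g(Y)\le0$. Two such steps reach every point of $R$ other than the corners.
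\end{proof}

\begin{lemma}\label{lem:widen}
Let $\ell=[X_0,X_1]$ be a maximal segment of $H$, with $X_0,X_1\notin K$. Let $g\ne0$ be a form vanishing on $\ell$, such that $g\le0$ on $H\cap M^\perp$ for two interior points $M$ of $\ell$. In the degenerate case, assume also that $g(V)\ne0$. Then $H\cap\ker g$ contains a rectangle having $\ell$ as a ruling which is not a side.
\end{lemma}
\begin{proof}
The endpoints of $\ell$ are smooth. Consider the image of $H\cap X_0^\perp$ in the plane $X_0^\perp/\spn\ell$. If it lies in a closed half-plane bounded by a line through the origin, then Lemma \ref{lem:segment} gives a segment with $X_0$ in its interior. By maximality this segment is not parallel to $\ell$, so the image contains two opposite nonzero vectors. Otherwise the image spans the plane positively. In both cases there is a relation
\[
\textstyle\sum_j\lambda_jY_j\in\spn\ell,\qquad \lambda_j>0,\quad Y_j\in(H\cap X_0^\perp)\setminus\spn\ell .
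\]

If some $Y_j$ has no type, then $Y_j$ and $\ell$ span a totally isotropic space of dimension three. This happens only in the degenerate case, and that space contains $V$. Hence $g(Y_j)\ne0$, and so $g(Y_j)<0$ by hypothesis. Applying $g$ and $\ip\cdot{X_1}$ to the relation, we find points $Y_0^\pm$ of type $\pm$ with $\sigma(Y_0^+)+\sigma(Y_0^-)\ge0$. In the same way we find $Y_1^\pm$ at $X_1$.

By Lemma \ref{lem:ribbon}, we have $(1-t)\sigma(Y_0^\pm)+t\sigma(Y_1^\pm)\le0$ for both signs and two values of $t$. The sum over the two signs is nonnegative, so these are all equalities, and all four slopes vanish. The two rectangles given by Lemma \ref{lem:ribbon} therefore lie in $\ker g$, on opposite sides of $\ell$.
\end{proof}

A \emph{face} is a pair $(R,g)$, where $R$ is a maximal rectangle in $H$ and $g$ satisfies the hypotheses of Lemma \ref{lem:spread}. That lemma gives
\begin{equation}\label{eq:wedge}
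g(Y)\le0\quad\text{if $Y\in H$ and $\ip Y\cdot$ takes both signs on $R$.}
\end{equation}
Since $H$ is compact, every rectangle in $H$ lies in a maximal one.

\begin{proposition}\label{prop:faces}
The line spanned by any side of a face contains a point of $K$. The boundary of $H$ in $\Q$ lies in the closure of the union of all faces and of the hyperplanes $A^\perp$, $A\in K$.
\end{proposition}
\begin{proof}
If the line of a side missed $K$, then Lemmas \ref{lem:spread} and \ref{lem:widen} would extend the rectangle across that side. Here $g(V)\neq0$ in the degenerate case, because $\ker g$ has signature $(2,2)$.

The smooth boundary points that have an exterior tangent ball, in some chart of $\Q$, are dense among the smooth boundary points. Let $X$ be such a point, lying on no $A^\perp$. The tangent cone of $H$ at $X$ lies in a half-space. Since $H\cap X^\perp$ is star-shaped, there is a form $h$ as in Lemma \ref{lem:segment}. Let $g=h-\tau d$ be given by Lemma \ref{lem:support}.

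By Lemma \ref{lem:segment}, $X$ is an interior point of a maximal segment $\ell\subset H\cap\ker g$. This segment misses $K$, since it lies in $X^\perp$. For $M\in\ell$ near $X$ we have $g\le0$ on $H$ near $M$, and hence on $H\cap M^\perp$. Lemma \ref{lem:widen} now shows that $X$ lies on a face, provided that $g(V)\ne0$ in the degenerate case.

Suppose then that $g(V)=0$. Identify $\V/\R V$ with $\R^2\otimes\R^2$, and write $X\equiv u_0\otimes v_0$. The form $g$ does not vanish identically on $X^\perp$. Exchanging the factors if necessary, we have $g(u_0\otimes v_1)>0$ for some $v_1$. Let $\Pi\subset\V$ be the preimage of $\R^2\otimes v_0$. The set $H\cap\Pi$ is convex, and it misses $K$ because $\Pi\subset X^\perp$.

Let $E\equiv u\otimes v_0$, with $u\ne0$, be an extreme point of $H\cap\Pi$. By Lemma \ref{lem:segment}, a form that vanishes on $\Pi$ and is positive at $u\otimes v_1$ must take a positive value on $H\cap E^\perp$. Hence, for all small $t>0$, some point of $H$ has a positive multiple congruent to $u\otimes(v_0+tv_1)$. For fixed $t$, the points obtained from different $E$ are pairwise orthogonal. Writing $X$ as a convex combination of extreme points, we find $Y\in H$ with a positive multiple congruent to $u_0\otimes(v_0+tv_1)$. Then $Y\in X^\perp$ and $g(Y)>0$, a contradiction.
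\end{proof}

\subsection{Counting the faces}

Call $K$ \emph{generic} if its points are smooth, no two of them are orthogonal, and any four or fewer are linearly independent.

\begin{proposition}\label{prop:count}
If $K$ is generic and has $N$ points, then the faces span only $O(N^4)$ different hyperplanes.
\end{proposition}
\begin{proof}
Choose a point of $K$ on the line of each side of a face. If these four points are distinct, they span its hyperplane. Otherwise some corner $A$ belongs to $K$, since the lines of opposite sides are disjoint. Let $A,P,Z,P'$ be the corners in cyclic order, and let $B,C\in K$ lie on the lines $PZ$ and $P'Z$. The hyperplane is spanned by $A,P,P',B$. We fix $A$ and $B$, and show that only $O(N)$ hyperplanes not spanned by points of $K$ can occur. We will use an elementary fact:
\begin{enumerate}
\item[($*$)] a convex cone in $\R^2$ has at most two supporting lines that contain a nonzero point of the cone.
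\end{enumerate}

In the degenerate case, $\Q\cap A^\perp$ is the union of two planes, and $H$ meets each of them in a convex set. Each of the lines $AP$ and $AP'$ supports one of these sets, by Lemma \ref{lem:spread} and because $g(V)\ne0$. By ($*$), there are at most four such lines.

In the nondegenerate case, let $v$ be the orthogonal projection onto $T=\{A,B\}^\perp$. This space has signature $(1,2)$. Write $\{u\in T:\ip uu\ge0\}=\D\cup-\D$, where $\D$ is a convex cone over a disc. Each form $g$ under consideration satisfies $g=g\circ v$. For $Y\in\Q$ we have
\begin{equation}\label{eq:v}
\ip{v(Y)}{v(Y)}=-2\ip YA\ip YB/\ip AB .
\end{equation}
Thus $v(P)$ and $v(P')$ lie on $\pm\partial\D$. We divide the faces into the classes $(+,+)$, $(-,-)$ and $(+,-)$, according to the unordered pair of signs.

Let $Y\in H\cap A^\perp$, $Y\ne A$, have the same sign as $P$. We claim that $g(Y)\le0$. This is clear if $v(Y)$ is parallel to $v(P')$. Otherwise $\ip Y{P'}=\ip{v(Y)}{v(P')}$ has the sign of $\ip P{P'}$. After moving $Y$ towards $A$, the product $\ip YZ$ has the sign of $\ip AZ$. These signs are opposite by \eqref{eq:diag}, so \eqref{eq:wedge} proves the claim. The same argument applies with $P$ and $P'$ exchanged. Hence, for any two faces $j,k$ of the same class,
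\begin{equation}\label{eq:mutual}
g_k(P_j)\le0,\qquad g_k(P_j')\le0 .
\end{equation}

If $C\ne B$, then $g$ vanishes at $v(C)\ne0$. By \eqref{eq:mutual} and ($*$), applied in $T/\R v(C)$, there are at most two hyperplanes for each class and each $C$. It remains to treat $C=B$. Then $Z=B$ and $P,P'\in T$.

\emph{Class $(+,-)$.} Label the corners so that $P_k,-P_k'\in\partial\D$. They define points $p_k,p_k'$ on the boundary circle of the disc. By \eqref{eq:mutual}, the closed arc $\{g_k\le0\}$, whose endpoints are $p_k$ and $p_k'$, contains every $p_j$ and has no $p_j'$ in its interior. Suppose that two such arcs both run counterclockwise from $p$ to $p'$. Take the first to be $[0,\pi]$. The second is then $[\alpha,\beta]$ with $0\le\alpha\le\pi\le\beta\le2\pi$. It contains $0$ or $2\pi$, and does not have $\pi$ in its interior. So the two arcs have the same endpoints. The same holds for clockwise arcs, and this class gives at most two hyperplanes.

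\emph{Class $(+,+)$.} The class $(-,-)$ is analogous. Here $\ip AB<0$ by \eqref{eq:diag}. Consider $r\ge4$ faces with distinct hyperplanes. By \eqref{eq:mutual}, the caps $\D\cap\{g_k>0\}$ are pairwise disjoint, and two of them have closures meeting only at $0$. Hence the cone $\Pi=T\cap\bigcap_k\{g_k\le0\}$ meets $-\D$ only at $0$.

If $Y\in H$ and $v(Y)\notin\D\cup-\D$, then $\ip YA\ip YB<0$ by \eqref{eq:v}, and so $v(Y)\in\Pi$ by \eqref{eq:wedge}. Thus $v(H)$ lies in the union of two closed cones, $\Pi\cup\D$ and $-\D$, which meet only at $0$. Put
\[
K'=\{E\in K:v(E)\in\Pi\cup\D\}.
\]
Let $f$ be a form on $T$ with $f(P_k)>0$. By (C), a continuum in $H\cap\{f\circ v>0\}$ joins $P_k$ to $K$. Since $v\ne0$ on it, it ends in $K'$. It follows that $P_k$ lies in the convex cone generated by $v(K')$, and so does $P_k'$.

Each $E\in K'$ satisfies $g_k(E)>0$ for at most one $k$. So, with at most $N$ exceptions, $g_k\le0$ on $K'$. For these $k$, the vectors $P_k$ and $P_k'$ are combinations of vectors in $v(K')\cap\ker g_k$. Therefore $\ker g_k$ is spanned by points of $K$.
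\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:yes}]
We approximate $H$ from outside by hulls of generic sets of bounded size.

Let $A\in\Q$ be smooth, and choose a null vector $A'\in\V$ with $\ip A{A'}=1$. After normalization, the map $\xi\mapsto A+\xi-\frac12\ip\xi\xi A'$, for $\xi\in\{A,A'\}^\perp$, is a chart of $\Q$ near $A$. In suitable linear coordinates, the segments in $\Q$ correspond to the segments with directions in the cone $xy=\kappa z^2$, where $\kappa\in\{0,1\}$.

Place a Tartar square in each of the planes $z=\pm\frac12$, and scale these eight points by a small factor. After any small perturbation, each quadruple lies on a doubly ruled surface close to its plane. The rulings through the four points still form a $T_4$ configuration, so the hull contains the enclosed rectangle. Every point near $A$ lies on a segment of direction $(\kappa,\kappa,1)$ joining the two rectangles. Hence the hull of the perturbed points contains a neighborhood of $A$ in $\Q$.

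If $V\in K$, replace it by two nearby smooth points with $V$ between them. Call the resulting set $K_j'$, where $K_j'\to K$ as $j\to\infty$; if $V\notin K$, put $K'_j=K$. The construction above gives generic sets $K_j\to K$, with at most $8(N+1)$ points, whose hulls $H_j$ contain a neighborhood of $K_j'$ in $\Q$.

We claim that every smooth point of $\convrc K_j'$ is interior to $H_j$. Let $\gamma$ be an isometry of $\R^6$ close to the identity. If $f$ is rank-one convex, then so is $e(\gamma X)f(\gamma X/e(\gamma X))$ on a large ball. By Lemma \ref{lem:max}, the map $X\mapsto\gamma X/e(\gamma X)$ sends $\convrc K_j'$ into the hull of the image of $K_j'$. If $\gamma$ preserves $\V$ and is close enough to the identity, this image lies in $H_j$. The skew maps $Y\mapsto\ip aYb-\ip bYa$, with $a,b\in\V$, generate such isometries, and they move a smooth point in every direction tangent to $\Q$. This proves the claim.

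By Propositions \ref{prop:faces} and \ref{prop:count}, $\partial H_j$ lies in $O(N^4)$ hyperplanes. Let $G_j$ be the closure of the union of those components of the complement of these hyperplanes in $\Q$ that lie in $H_j$. It contains the interior of $H_j$. If $V\in H$, then $V$ is a limit of smooth points of $\convrc K_j'$, by (L). Hence $H\subset G_j\subset H_j$.

By upper semicontinuity, $G_j\to H$ in the Hausdorff metric. So $H$ is semialgebraic by (R1) and (R2). Finally, every point of $\partial H$ is a limit of points of $\partial H_j$. Along a subsequence the hyperplanes converge, and their limits cover $\partial H$.
\end{proof}

\section{Six matrices}\label{sec:no}

For $\eps>0$ we identify $X=(x,y,z,w)$ with the matrix $\left(\begin{smallmatrix}x&z\\ \eps w&y\end{smallmatrix}\right)$. Its determinant is $q_\eps(X)=xy-\eps zw$. Put $\pi(X)=(x,y)$. Indices are taken modulo $6$. Consider the following points, which satisfy $K_i^0=2P_{i+1}^0-P_i^0$:
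\[
\begin{array}{c|c|c}
i&P_i^0&K_i^0\\\hline
1&(-2,-1,0,0)&(4,-1,-2,0)\\
2&(1,-1,-1,0)&(1,1,1,0)\\
3&(1,0,0,0)&(-1,0,0,-2)\\
4&(0,0,0,-1)&(0,2,0,-1)\\
5&(0,1,0,-1)&(-4,1,0,1)\\
6&(-2,1,0,0)&(-2,-3,0,0)
\end{array}
\]
For every $\eps$ we have $q_\eps(K_i^0-P_i^0)=0$, so this is a $T_6$ configuration; see Figure \ref{fig}. Setting $\eps=1/k$ and multiplying the second row of each matrix by $k$ gives the matrices of Theorem \ref{thm:no}.

We allow perturbations. Throughout, $\omega=(\eps,K_1,\dots,K_6)$ lies in a sufficiently small neighborhood of $\omega_0=(0,K_1^0,\dots,K_6^0)$. For $\eps>0$, we write $H$ for the hull of the $K_i$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[black!12] (-2,-1)--(1,-1)--(1,0)--(0,0)--(0,1)--(-2,1)--cycle;
\draw[thick] (-2,-1)--(4,-1) (1,-1)--(1,1) (1,0)--(-1,0) (0,0)--(0,2) (0,1)--(-4,1) (-2,1)--(-2,-3);
\draw[red,very thick] (-0.667,-1.15)--(-0.667,-0.85) (0.85,-0.571)--(1.15,-0.571) (0.2,-0.15)--(0.2,0.15) (-0.15,0.5)--(0.15,0.5) (-1,0.85)--(-1,1.15) (-2.15,0)--(-1.85,0);
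\fill (4,-1) circle (2.5pt) node[above] {$K_1$};
\fill (1,1) circle (2.5pt) node[right] {$K_2$};
\fill (-1,0) circle (2.5pt) node[below] {$K_3$};
\fill (0,2) circle (2.5pt) node[right] {$K_4$};
\fill (-4,1) circle (2.5pt) node[above] {$K_5$};
\fill (-2,-3) circle (2.5pt) node[right] {$K_6$};
\end{tikzpicture}
\caption{The projection of the $T_6$ configuration. The six gates are marked in red.}\label{fig}
\end{figure}

\subsection{The return map}

Put $C_i(a,b)=(1,\eps ab,a,b)$ for odd $i$, and $C_i(a,b)=(\eps ab,1,a,b)$ for even $i$. These directions are null for $q_\eps$. We call $(a,b)$ the \emph{slopes} of the line $K_i+\R C_i(a,b)$.

Let $D=K_{i+1}-K_i$ and let $(a,b)$ range over a bounded set. There is a unique $\alpha$ with $q_\eps(D-\alpha C_i(a,b))=0$, and we can write
\[
D=\alpha C_i(a,b)+\beta C_{i+1}(a',b').
\]
So the given line meets the line through $K_{i+1}$ with slopes $(a',b')$. At $\omega_0$, the meeting point projects to $\pi(P^0_{i+1})$. For odd $i$, substitution gives
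\[
a'=\frac{D_z-aD_x}{D_y-\eps aD_w},\qquad b'=\frac{D_w-bD_x}{D_y-\eps bD_z}.
\]
For even $i$, exchange $x$ and $y$. Since $q_\eps(D)=\alpha\beta(1-\eps ab')(1-\eps a'b)$, we obtain
\begin{equation}\label{eq:deriv}
\frac{da'}{da}=-\frac\alpha\beta\,\frac{1-\eps a'b}{1-\eps ab'},\qquad
\frac{db'}{db}=-\frac\alpha\beta\,\frac{1-\eps ab'}{1-\eps a'b}.
\end{equation}

Composing the six steps gives the \emph{return map}, which acts on $a$ and $b$ separately by M\"obius transformations. At $\omega_0$ both are affine with derivative $1/64$. So for $\omega$ near $\omega_0$ there is an attracting fixed point, depending analytically on $\omega$. It defines a $T_6$ configuration with legs $\ell_i=[P_i,K_i]$ of slopes $(a_i,b_i)$. Write $K_i-P_{i+1}=\mu_i(K_i-P_i)$, and put
\[
\mu=\prod_i\mu_i,\qquad \chi=\prod_i\frac{1-\eps a_{i+1}b_i}{1-\eps a_ib_{i+1}} .
\]
By \eqref{eq:deriv}, the return map has multiplier $\mu\chi$ in $a$ and $\mu/\chi$ in $b$.

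If $K_i=K_i^0$ for all $i$, then $P_i=P_i^0$, and the slopes are
\[
(a_i)=(-\tfrac13,1,0,0,0,0),\qquad (b_i)=(0,0,1,0,-\tfrac12,0).
\]
In this case
\begin{equation}\label{eq:mult}
\mu=1/64,\qquad\chi=1/(1-\eps).
\end{equation}
In general $\chi=1+\eps(1+o(1))$ as $\omega\to\omega_0$, so $\chi>1$ for $\eps>0$. Define $\theta>1$ by
\begin{equation}\label{eq:theta}
\mu/\chi=(\mu\chi)^\theta .
\end{equation}
We will show that $\theta$ occurs as an order of contact in $H$.

\subsection{The limit configuration}

Let $H_0$ be the compact set of all limits of points of $H$ as $\omega\to\omega_0$ with $\eps>0$. If $f$ is separately convex on $\R^2$ and $c\in\R$, then
\begin{equation}\label{eq:limit}
f(x,y)-cw\le\max_i\,(f\circ\pi-cw)(K_i^0)\quad\text{on }H_0.
\end{equation}
To see this, mollify $f$ and add $\delta|X|^2$. On a fixed large ball, the Hessian of the resulting function is positive on the nonzero null vectors of $q_0$, and hence on those of $q_\eps$ for small $\eps$. Now apply Lemma \ref{lem:max} and pass to the limit.

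Define six bilinear functions $\phi_i$ and six lines $\gamma_i$ in the plane:
\[
\begin{array}{c|c|c|c}
i&\phi_i&\gamma_i&t_i\\\hline
1&-\frac52(x+2)(y+1)&x=-2/3&4/9\\
2&2(x-1)(y+1)&y=-4/7&3/7\\
3&(x-1)(1+y/4)&x=1/5&4/5\\
4&x-1-xy&y=1/2&1/2\\
5&\frac32x-1-2xy&x=-1&1/2\\
6&(x+2)(2y-\frac52)&y=0&1/2
\end{array}
\]
Let $M_i=(1-t_i)P_i+t_iP_{i+1}$ be the point of $\ell_i$ lying over $\gamma_i$. The last column gives $t_i$ at $\omega_0$. Substitution shows that
\begin{equation}\label{eq:match}
w=\phi_i\ \text{ on }\ell_{i-1}\cup\ell_i\text{ at }\omega_0,\qquad \phi_i=\phi_{i+1}\ \text{ on }\gamma_i .
\end{equation}
Let $S_i$ be the projection of $[M_{i-1},K_{i-1}]\cup\ell_i$ at $\omega_0$.

\begin{lemma}\label{lem:limit}
On the part of $H_0$ lying over a small neighborhood of $S_i$ we have $w\ge\phi_i$. The inequality is strict except over $\pi(\ell_{i-1}\cup\ell_i)$.
\end{lemma}
\begin{proof}
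Write $s_\pm=\max(\pm s,0)$. The separately convex functions
\[
(x-1)_+(y+1)_+,\quad(x+2)_+(y+1)_-,\quad(x+2)_-(y-1)_-,\quad|x|(y-1)_+
\]
vanish at all the points $\pi(K_i^0)$. By \eqref{eq:limit}, applied to these and to convex functions, $\pi(H_0)$ lies in the union of the box $[-2,1]\times[-1,1]$ and the projected legs.

Put $f_0=\max(-2x-4,x-1)$ and $f_1=\max(-\frac x2-1,x-1)$, and define
\begin{align*}
\phi={}&(1-|y|)f_0(x)+y_+f_1(x)\\
&+4\big[(x-1)_+y_++(x+2)_-y_-+(x+1)_+(y+1)_-+(x+1)_-(y-1)_+\big].
\end{align*}
The first line has a kink of size $f_1-2f_0$ along $y=0$, and kinks of sizes $3(1-|y|)$ and $\frac32y_+$ along $x=-1$ and $x=0$. They are nonnegative in the box. Outside the box, their negative parts are $(x-1)_+$, $\frac72(x+2)_-$ and $3(|y|-1)_+$, and the second line compensates for them. So $\phi$ is separately convex. The second line vanishes on the box and on the projected legs, and $\phi=w$ on all the legs. By \eqref{eq:limit}, $w\ge\phi$ on $H_0$.

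In the box, $\phi-\phi_i$ is bilinear on each cell of the grid with lines $x=-2,-1,0,1$ and $y=-1,0,1$. Its values at the vertices, in order of increasing $x$, are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
i&y=-1&y=0&y=1\\\hline
1&0,0,0,0&0,\frac12,4,\frac{15}2&0,\frac92,9,15\\
2&0,0,0,0&6,2,1,0&12,\frac{15}2,3,0\\
3&\frac94,\frac32,\frac34,0&3,0,0,0&\frac{15}4,2,\frac14,0\\
4&5,3,1,-1&3,0,0,0&1,\frac12,0,1\\
5&8,\frac92,1,-\frac52&4,\frac12,0,-\frac12&0,0,0,\frac32\\
6&0,\frac92,9,\frac{27}2&0,\frac12,4,\frac{15}2&0,0,0,\frac32
\end{array}
\]
For $i=1,2,3,6$, the difference is therefore nonnegative in the box and vanishes only on $\pi(\ell_{i-1}\cup\ell_i)$. The same holds for $i=4$ where $x<\frac12$, and for $i=5$ where $y>\frac14$. These half-planes contain $S_4$ and $S_5$, respectively. Finally, outside the box, the only legs that come near $S_i$ are $\ell_{i-1}$ and $\ell_i$, on which $\phi=\phi_i$.
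\end{proof}

\subsection{Coordinates along the legs}

Let $(a,b)$ be the slopes of the odd leg among $\ell_{i-1},\ell_i$, and $(a',b')$ those of the even one. For $X=P_i+(x,y,z,w)$ put
\[
Z_i=z-ax-a'y+\eps aa'w,\qquad W_i=w-bx-b'y+\eps bb'z,\qquad d_i=q_\eps(X-P_i).
\]
These polyaffine functions vanish on $\ell_{i-1}\cup\ell_i$. On an arbitrary direction $C_i(a,b)$, the linear parts of $Z_i$ and $W_i$ take the values
\begin{equation}\label{eq:values}
(a-a_i)(1-\eps a_{i-1}b),\qquad(b-b_i)(1-\eps ab_{i-1}).
\end{equation}
For $Z_{i+1}$ and $W_{i+1}$, replace the index $i-1$ by $i+1$.

The function $\eta_i=d_i-d_{i+1}$ is affine and vanishes on $\ell_i$. The kernel of its linear part is spanned by $C_i$, $\partial_aC_i$ and $\partial_bC_i$ at $(a_i,b_i)$. Differentiating \eqref{eq:values}, we see that $Z_{i+1}-\zeta_iZ_i$ and $W_{i+1}-\xi_iW_i$ are multiples of $\eta_i$, where
\[
\zeta_i=\frac{1-\eps a_{i+1}b_i}{1-\eps a_{i-1}b_i},\qquad
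\xi_i=\frac{1-\eps a_ib_{i+1}}{1-\eps a_ib_{i-1}},\qquad
\prod_i\zeta_i=\chi,\qquad\prod_i\xi_i=\chi^{-1}.
\]

We now remove these multiples over the lines $\gamma_i$. We have
\[
d_i=t_i\eta_i+q_\eps(X-M_i),\qquad d_{i+1}=(t_i-1)\eta_i+q_\eps(X-M_i),
\]
and over $\gamma_i$ the last term is $O(\eps|X-M_i|^2)$. Put
\[
\tZ_i=Z_i-c_id_i,\qquad\tW_i=W_i-c_i'd_i,\qquad\Phi_i=(\tZ_i,\tW_i,d_i),\qquad r_i=\frac{1-t_i}{t_i}.
\]
We choose the constants $c_i,c_i'$ so that, over $\gamma_i$,
\begin{equation}\label{eq:transfer}
\Phi_{i+1}=\operatorname{diag}(\zeta_i,\xi_i,-r_i)\,\Phi_i+O(\eps|X-M_i|^2).
\end{equation}
For the $c_i$, this amounts to prescribing the six numbers $\zeta_it_ic_i+(1-t_i)c_{i+1}$. The determinant of this cyclic system is $\prod\zeta_it_i-\prod(1-t_i)$. It is nonzero, since at $\omega_0$
\[
(r_i)=(\tfrac54,\tfrac43,\tfrac14,1,1,1),\qquad\textstyle\prod r_i=\frac5{12}\ne1 .
\]
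The same applies to the $c_i'$, with $\xi_i$ in place of $\zeta_i$. The solutions are unique and continuous in $\omega$. By \eqref{eq:match} and uniqueness, $\tW_i=w-\phi_i$ at $\omega_0$.

At $\omega_0$, the restriction of $\Phi_i$ to $\pi^{-1}(\gamma_i)$ is an affine isomorphism onto $\R^3$. Hence $|\Phi_i|\asymp|X-M_i|$ on a fixed bounded part of this hyperplane, uniformly for $\omega$ near $\omega_0$.

Fix a large open ball containing the convex hulls of all the configurations considered, and a small $r>0$. Measure distances in the plane by the maximum norm. Let $U_i$ be the set of points of the ball whose projection is at distance less than $r$ from $S_i$, and strictly on the same side of $\gamma_{i-1}$ as $\pi(P_i^0)$. The \emph{gate} $G_i$ is the set of points of the ball whose projection lies on $\gamma_i$, at distance at most $r$ from the point where $\gamma_i$ crosses $S_i$. Thus $G_{i-1}\subset\partial U_i$ and $G_i\subset\overline{U_i}$. The only points $K_j$ in $\overline{U_i}$ are $K_{i-1}$ and $K_i$.

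\subsection{The order of contact}

We first bound the hull from outside. The main step carries an inequality from one gate to the next by the maximum principle.

\begin{proposition}\label{prop:outer}
For small $r$, and for $\omega$ near $\omega_0$ with $\eps>0$, there is $c>0$ such that $\tW_1\ge c|\tZ_1|^\theta$ on $H\cap\overline{U_1}$.
\end{proposition}
\begin{proof}
Let $\rho_i$ be the affine function of $(x,y)$ that equals $1$ at $P_i$ and vanishes at $K_{i-1}$ and $K_i$. On $\ell_i$ we have $\rho_i=\mu_i\rho_{i+1}$. At $\omega_0$ we have $\mu_i=\frac12$, $\rho_i\ge0$ on $S_i$, and $\rho_{i+1}(M_i)=2-t_i>1$.

Put $E_i=\rho_i+\frac1{100}$. Fix $r$ so small that Lemma \ref{lem:limit} applies on $\overline{U_i}$ and, for $\omega$ near $\omega_0$,
\[
E_i>0\ \text{ on }\overline{U_i},\qquad \rho_{i+1}\ge1\ \text{ and }\ 0<\rho_i/\rho_{i+1}\le E_i/E_{i+1}\le0.52\ \text{ on }G_i .
\]
The function $N_i=|\Phi_i|^2/E_i$ is a convex function of polyaffine functions, so it is rank-one convex near $\overline{U_i}$. At $\omega_0$ we have $r_i^2\le\frac{16}9$, and $\frac{16}9\cdot0.52<0.93$. So \eqref{eq:transfer} gives $N_{i+1}\le0.95N_i$ on $G_i$. Consequently there is $c_0>0$, independent of $\omega$, with
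\begin{equation}\label{eq:gain}
\xi_iN_i-N_{i+1}\ge c_0|X-M_i|^2\quad\text{on }G_i .
\end{equation}

For a small constant $\nu>0$, consider the rank-one convex functions
\[
F_i^{\tau,m}=-\tW_i+\tau\tZ_i+\nu N_i-m\rho_i .
\]
They vanish at $K_{i-1}$ and $K_i$. Let $\Lambda_i$ be the closure of $\partial U_i\setminus G_{i-1}$. By Lemma \ref{lem:limit}, $w-\phi_i>0$ on the compact set $H_0\cap\Lambda_i$. Hence there is $\delta>0$ such that $F_i^{\tau,m}<0$ on $H\cap\Lambda_i$ whenever $|\tau|,\nu,m\in[0,\delta]$ and $\omega$ is near $\omega_0$. For these parameters, Lemma \ref{lem:max} gives the implication
\begin{equation}\label{eq:propagate}
F_i^{\tau,m}\le0\ \text{ on }H\cap G_{i-1}\quad\Longrightarrow\quad F_i^{\tau,m}\le0\ \text{ on }H\cap\overline{U_i}.
\end{equation}

On $H_0\cap G_6$ we have $w-\phi_1\ge0$ and $\rho_1\ge1$. We can therefore fix $\nu,\tau_0\in(0,\delta/2)$ so small that $F_1^{\pm\tau_0,\delta}<0$ on $H\cap G_6$ for all $\omega$ near $\omega_0$. From now on the neighborhood of $\omega_0$ may depend on $\nu$.

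Suppose that $F_i^{\tau,m}\le0$ on $H\cap\overline{U_i}$, and put $\tau'=\tau\xi_i/\zeta_i$. On $H\cap G_i$, formulas \eqref{eq:transfer} and \eqref{eq:gain} give
\begin{align*}
-\tW_{i+1}+\tau'\tZ_{i+1}+\nu N_{i+1}
&\le\xi_im\rho_i-\big(c_0\nu-O(\eps)\big)|X-M_i|^2\\
&\le\xi_im\rho_i-\tfrac12c_0\nu|X-M_i|^2 .
\end{align*}
The right-hand side is at most $\frac35m\rho_{i+1}$. Since $\rho_i-\mu_i\rho_{i+1}=O(|X-M_i|)$, completing the square shows that it is also at most $(\xi_i\mu_im+Cm^2)\rho_{i+1}$, where $C$ depends on $\nu$ but not on $m$ or $\tau$. By \eqref{eq:propagate}, it follows that $F_{i+1}^{\tau',m'}\le0$ on $H\cap\overline{U_{i+1}}$, with
\[
m'=\min\{\tfrac35m,\ \xi_i\mu_im+Cm^2\}.
\]

We iterate this step, starting from $(\tau,m)=(\pm\tau_0,\delta)$. After $n$ full turns, $\tau=\pm\tau_0\chi^{-2n}$. Since $\chi>1$ and each $\xi_i/\zeta_i$ is close to $1$, the bound $|\tau|\le\delta$ persists. The first term in the minimum shows that the successive values of $m$ are summable. The second then shows that $m=O((\mu/\chi)^n)$ after $n$ turns. Therefore, for some $C_1>0$,
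\[
\tW_1\ge\tau_0\chi^{-2n}|\tZ_1|-C_1(\mu/\chi)^n\quad\text{on }H\cap\overline{U_1},\text{ for all }n\ge0 .
\]
If $\tZ_1=0$, let $n\to\infty$. Otherwise take the least $n\ge0$ with $\tau_0|\tZ_1|\ge2C_1(\mu\chi)^n$. Then $\tW_1\ge C_1(\mu\chi)^{n\theta}$ by \eqref{eq:theta}. The minimality of $n$ and the boundedness of $\tZ_1$ complete the proof.
\end{proof}

This estimate is attained along an orbit of the return map.

\begin{proposition}\label{prop:inner}
For $\omega$ near $\omega_0$ with $\eps>0$, there are points $X_n\in H\cap\overline{U_1}$, defined for all large $n$, with $|\tZ_1(X_n)|\asymp(\mu\chi)^n$ and $\tW_1(X_n)=O((\mu/\chi)^n)$.
\end{proposition}
\begin{proof}
At $\omega_0$, the function $q_\eps(\cdot-K_4)$ changes sign along $\ell_1$ at the point $(0,-1,-\frac23,0)$. So for $\omega$ near $\omega_0$, the hull contains a rank-one segment from a nearby point of $\ell_1$ to $K_4$. Its slope $a$ is close to $\frac29$, whereas $a_4$ is close to $0$.

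Follow the line of this segment under the maps $(a,b)\mapsto(a',b')$. The slopes remain bounded, uniformly in $\omega$, because the return map is a contraction. Hence the successive meeting points project close to $\pi(P_5^0),\pi(P_6^0),\pi(P_1^0),\dots$. In particular, each meeting point lies on the segment last constructed. By induction, it belongs to $H$, and so does the segment joining it to the next point $K_i$.

We obtain segments in $H$ that end at $K_1$ and cross $\pi^{-1}(\gamma_1)$. Their slopes $(a^{(n)},b^{(n)})$ form an orbit of the return map, with $a^{(n)}\ne a_1$. Thus
\[
|a^{(n)}-a_1|\asymp(\mu\chi)^n,\qquad b^{(n)}-b_1=O((\mu/\chi)^n).
\]
Let $X_n$ be the crossing points; they converge to $M_1$. By \eqref{eq:values}, $|Z_1(X_n)|\asymp|a^{(n)}-a_1|$ and $W_1(X_n)=O(|b^{(n)}-b_1|)$. Moreover, $d_1(X_n)$ is a bounded multiple of
\[
q_\eps\big(C_1(a^{(n)},b^{(n)})+C_1(a_1,b_1)\big)=\eps(a^{(n)}-a_1)(b^{(n)}-b_1).
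\]
The estimates for $\tZ_1$ and $\tW_1$ follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
By Propositions \ref{prop:outer} and \ref{prop:inner},
\[
\min\{\tW_1(X):X\in H\cap\overline{U_1},\ |\tZ_1(X)|\ge u\}\asymp u^\theta\qquad\text{as }u\to0^+ .
\]
If $H$ is semialgebraic, then so is this function of $u$, and $\theta$ is rational by (R3).

Take $K_i=K_i^0$ and $\eps=1/k$. By \eqref{eq:mult} and \eqref{eq:theta},
\[
\theta=\frac{6+\log_2\frac k{k-1}}{6-\log_2\frac k{k-1}} .
\]
For $k\ge3$, the number $\frac k{k-1}$ is not a rational power of $2$, so $\theta$ is irrational. This proves the first assertion.

The exponent $\theta$ is a nonconstant real analytic function of $\omega$, so it is irrational for almost every $\omega$ near $\omega_0$. By Fubini's theorem, for a suitable fixed $\eps>0$ it is irrational for almost every sextuple near $(K_i^0)$. This proves the second assertion.

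Finally, embed $\R^{2\times2}$ as a block of $\R^{n\times m}$. Restriction to this block and composition with the projection onto it both preserve rank-one convexity. Hence the hull does not change under the embedding.
\end{proof}

\section{Open questions}\label{sec:open}

The threshold for $k$ in Theorem \ref{thm:no} comes from a compactness argument, and we have not made it explicit. Our lower bound on the number of points is specific to $\R^{2\times2}$.

\begin{question}
Is the rank-one convex hull of five matrices semialgebraic in every $\R^{n\times m}$?
\end{question}

For triangular $2\times2$ matrices, the rank-one convex and quasiconvex hulls agree \cite{HKL}. Both of our proofs rest on Lemma \ref{lem:max}, which we do not know for quasiconvex hulls.

\begin{question}
Do Theorems \ref{thm:yes} and \ref{thm:no} hold for quasiconvex hulls?
\end{question}

The proof of Theorem \ref{thm:no} rules out a description by polynomials. It leaves room for one that also allows irrational powers.

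\begin{question}
Is the rank-one convex hull of a finite set of matrices always definable in some o-minimal structure?
\end{question}

\end{document}
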